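\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\T}{\mathcal T}

\title[Units of $n$-Engel associative algebras]{The maximal Engel length of the group of units of an $n$-Engel associative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a unital associative algebra $R$, write $[R]$ for its Lie algebra and $U(R)$ for its group of units. Deryabina and Krasilnikov found an algebra for which $[R]$ is $5$-Engel and $U(R)$ is not. We determine how large this discrepancy can be. In characteristic $0$, the least $m$ such that $U(R)$ is $m$-Engel whenever $[R]$ is $n$-Engel equals $\frac14 n\log_2 n+O(n)$, and one can take $m=n$ if and only if $n\le4$. Over every infinite field the order of growth is $n\log n$.
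\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a unital associative algebra over a field $F$. We write $[R]$ for $R$ with the bracket $[u,v]=uv-vu$, and $U(R)$ for the group of units, with commutator $(x,y)=x^{-1}y^{-1}xy$. The left-normed commutators with $n$ copies of the second entry are denoted by $[u,_{(n)}v]$ and $(x,_{(n)}y)$. A Lie algebra or a group is \emph{$n$-Engel} if the corresponding commutator is identically trivial. The least such $n$ is its \emph{Engel length}.

By a theorem of Gupta and Levin \cite{GL}, the nilpotency class of $U(R)$ never exceeds that of $[R]$. The Engel condition passes to the units too: if $[R]$ is $n$-Engel, then $U(R)$ is $m$-Engel for some $m$ depending only on $n$. This is due to Riley and Wilson \cite{RW} and to Amberg and Sysak \cite{AS}; see also Shalev \cite{Sh}. Let $m_F(n)$ be the least $m$ that works for all $F$-algebras.

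Deryabina and Krasilnikov \cite{DK} considered whether $m=n$ works in characteristic $0$. They noted that it does for $n=2$, and for $n=3$ if $R$ is generated by nilpotent elements. They then proved that $m_F(5)>5$ whenever $\operatorname{char}F\ne2,3$. We know of no later improvement. This leaves the following.

\medskip
\noindent\textbf{Question.} \textit{How fast does $m_F(n)$ grow? For which $n$ is $m_F(n)\le n$?}

\medskip
We answer both parts in characteristic $0$.

\begin{theorem}\label{main}
If $\operatorname{char}F=0$, then for all $n\ge1$
\[
\tfrac14 n\log_2n-2n\ \le\ m_F(n)\ \le\ \tfrac14 n\log_2n+68n .
\]
\end{theorem}

\begin{theorem}\label{small}
Let $\operatorname{char}F=0$. If $n\le4$ and $[R]$ is $n$-Engel, then $U(R)$ is $n$-Engel. For every $n\ge5$ there is a finite-dimensional $F$-algebra $R$ such that $[R]$ is $n$-Engel and $U(R)$ is not.
\end{theorem}

Theorem \ref{main} follows from the next two results, which also cover positive characteristic.

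\begin{theorem}\label{upper}
If $F$ is infinite, then $m_F(n)\le 1+n\lceil\log_2((n+2)n^8)\rceil$. If $\operatorname{char}F=0$, then $m_F(n)\le\frac14n\log_2n+68n$.
\end{theorem}

For a nilpotent algebra $B$, we identify the adjoint group $B^\circ$ with the subgroup $1+B$ of the unit group of the unital hull $F\oplus B$.

\begin{theorem}\label{lower}
Let $F$ be any field and let $r\ge1$. Let $N\ge3\cdot2^r$ if $\operatorname{char}F\ne2$, and let $N\ge2^{4r}$ if $\operatorname{char}F=2$. There is a nilpotent $F$-algebra $B$ on two generators such that $v^{N+1}=0$ for all $v\in B$ and $B^\circ$ is not $\lfloor rN/2\rfloor$-Engel.
\end{theorem}

To deduce the lower bound of Theorem \ref{main}, use the expansion
\begin{equation}\label{binom}
[u,_{(k)}v]=\sum_{i=0}^k(-1)^i\binom ki v^iuv^{k-i}.
\end{equation}
It shows that $[F\oplus B]$ is $(2N+1)$-Engel. The bound is trivial for $n<16$. For $n\ge16$ take $N=\lfloor(n-1)/2\rfloor$ and $r=\lfloor\log_2(N/3)\rfloor\ge\log_2n-4$. Then, if $\operatorname{char}F\ne2$,
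\[
m_F(n)>rN/2\ge\tfrac14(n-2)(\log_2n-4)\ge\tfrac14n\log_2n-2n .
\]
In characteristic $2$ take $r=\lfloor\frac14\log_2N\rfloor$ instead, for large $n$. This gives the following.

\begin{corollary}
For every infinite field $F$,
\[
\tfrac1{16}n\log_2n-O(n)\le m_F(n)\le9n\log_2n+O(n),
\]
with absolute implied constants. The lower bound holds for finite fields too, and $\frac1{16}$ can be replaced by $\frac14$ if $\operatorname{char}F\ne2$.
\end{corollary}

In characteristic $0$, the exponential map identifies $B^\circ$ with the Baker--Campbell--Hausdorff group of $[B]$. Hence we obtain:

\begin{corollary}
For every $n$ there is a nilpotent $n$-Engel Lie algebra over $\mathbb Q$ whose Baker--Campbell--Hausdorff group has Engel length at least $\frac14n\log_2n-2n$.
\end{corollary}

Kostrikin showed that there are groups of prime exponent $p$ with Engel length $(3p-5)/2$; see Bachmuth and Mochizuki \cite{BM}. Taking $F=\mathbb F_p$ and $N=p-1$ in Theorem \ref{lower}, so that $(1+v)^p=1$, we get a superlinear bound.

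\begin{corollary}
For every prime $p\ge7$ there is a finite two-generator group of exponent $p$ whose Engel length exceeds $\frac{p-1}2\lfloor\log_2\frac{p-1}3\rfloor$.
\end{corollary}

\noindent\textbf{Remarks.} 1. The proof of Theorem \ref{upper} uses two results on an algebra $Q$ satisfying the identity $v^N=0$. In characteristic $0$, one has $Q^{N^2}=0$ (Razmyslov \cite{Ra}). If $F$ is infinite and $Q$ has $d$ generators, then $Q^{(d+2)N^4}=0$ (Domokos \cite{Do}). We also use the weight filtration of a nilpotent operator \cite[\S1.6]{De}. The algebra in Theorem \ref{lower} is modelled on the one behind Kuzmin's lower bound in the Nagata--Higman theorem (\cite{Ku}; see also \cite{Do}). The examples for Theorem \ref{small}, like the one in \cite{DK}, have degree $2$ in one of the generators.

2. In characteristic $0$ we have $m_F(5)=6$, by a computer calculation of Vaughan-Lee \cite{VL}; see Section \ref{secsmall}. No other result here depends on computer calculations.

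3. We do not determine the linear term in Theorem \ref{main} or the leading constant in positive characteristic. Our upper bounds do not cover algebras over finite fields.

\section{Proof of Theorem \ref{upper}}

For units $x,y$ of an algebra, put $u_0=x-1$ and $u_t=(x,_{(t)}y)-1$ for $t\ge1$. Let $\Delta w=y^{-1}wy-w$. Since $1+u_{t+1}=(1+u_t)^{-1}y^{-1}(1+u_t)y$, we have
\begin{equation}\label{rec}
u_{t+1}=(1+u_t)^{-1}\Delta u_t=\Delta u_t-u_tu_{t+1}.
\end{equation}
Also $\Delta^kw=y^{-k}[w,_{(k)}y]$.

\begin{lemma}\label{double}
Let $J$ and $J'$ be ideals of $R$ with $\Delta^kR\subseteq J'$ and $J^{2^e}\subseteq J'$. If $u_t\in J$, then $u_{t+ke}\in J'$.
\end{lemma}

\begin{proof}
We may assume that $J'=0$. If $u_s$ lies in an ideal $I$, then by \eqref{rec} all later terms lie in $I$, and $u_{s+k}\equiv\Delta^ku_s=0\pmod{I^2}$. Apply this $e$ times.
\end{proof}

In the rest of this section $F$ is infinite and $[R]$ is $n$-Engel, so that $\Delta^n=0$. We may assume that $n\ge2$. From $wv^l=\sum_{i<n}\binom liv^{l-i}[w,_{(i)}v]$ we get
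\begin{equation}\label{move}
Rv^{k+n-1}\subseteq v^kR\qquad(v\in R,\ k\ge0).
\end{equation}

\begin{lemma}\label{embed}
Let $x,y\in U(R)$. There is an algebra $R'$, with $[R']$ $n$-Engel, generated as a unital algebra by elements $a,b$ with $a^n=b^n=0$, such that for every $t\ge1$ we have $(x,_{(t)}y)=1$ if and only if $(1+a,_{(t)}1+b)=1$.
\end{lemma}

\begin{proof}
As $F$ is infinite, the polynomial algebra $R[\tau]$ is $n$-Engel. By \eqref{move}, its ideal generated by $(y-\tau)^n$ lies in $(y-\tau)R[\tau]$. The latter meets $R$ in $0$, by comparison of degrees in $\tau$. So $R$ embeds in an $n$-Engel algebra with a central element $\tau$ such that $(y-\tau)^n=0$.

Repeat the construction to get a central $\tau'$ with $(x-\tau')^n=0$. Both $\tau$ and $\tau'$ are units, and central unit factors do not affect commutators. Take $a=\tau'^{-1}x-1$ and $b=\tau^{-1}y-1$, and let $R'$ be the unital subalgebra they generate.
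\end{proof}

From now on we assume that $R=R'$, $x=1+a$ and $y=1+b$. Put
\[
M_j=Rb^jR,\qquad Q_j=bF[b]+b^jR .
\]
Then $u_1\in M_1$. The set $Q_j$ is a subalgebra, and $b^jR$ is an ideal of $Q_j$.

\begin{lemma}\label{nil}
Let $1\le j\le n$. Every $v\in Q_j$ satisfies $v^{\lceil n/j\rceil(j+n-1)}=0$. If $\operatorname{char}F=0$, then $M_j^c=0$ for all $c\ge128n^4/j^3$.
\end{lemma}

\begin{proof}
We have $v^j\in b^jR$. By \eqref{move},
\[
v^{k+j+n-1}\in b^jRv^{k+n-1}\subseteq b^jv^kR .
\]
Hence $v^{i(j+n-1)}\in b^{ij}R$ for all $i$, which proves the first claim. The exponent in that claim is at most $4n^2/j$.

Now let $\operatorname{char}F=0$ and $Q=Q_{\lceil j/2\rceil}$. Then $Q$ is nil of index at most $8n^2/j$. By Razmyslov's theorem, $Q^l=0$ for $l\ge64n^4/j^2$. As $b\in Q$, we have $b^jR\subseteq Q^{\lfloor j/2\rfloor+1}$. Therefore $M_j^c\subseteq R(b^jR)^c=0$ once $cj/2\ge64n^4/j^2$.
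\end{proof}

The algebra $Q_1=bR$ is generated by the $n$ elements $ba^i$ with $0\le i<n$, and it satisfies $v^{n^2}=0$. By Domokos's theorem, $M_1^{(n+2)n^8}=0$. Lemma \ref{double}, with $J=M_1$ and $J'=0$, now gives the first assertion of Theorem \ref{upper}. Note also that $a$ and $b$ generate a nilpotent algebra, so $\dim R<\infty$.

From here on $\operatorname{char}F=0$. We first reach, in $O(n)$ steps, an ideal whose nilpotency index is $O(n)$.

\begin{lemma}\label{start}
There is an ideal $J$ of $R$ such that $J^{256n}=0$ and $u_{64(n-1)}\in J$.
\end{lemma}

\begin{proof}
Choose $q$ with $n\le2^q\le2n-2$, and put
\[
J_i=(M_{2^i})^{2^{4(q-i)}}\quad(0\le i<q),\qquad J=J_0+\dots+J_{q-1}.
\]
Lemma \ref{nil} gives $J_i^{2^{7+i}}=0$. Since $\sum_{i<q}2^{7+i}<256n$, we get $J^{256n}=0$.

By \eqref{binom}, $\Delta^{2^{i+2}}R\subseteq M_{2^{i+1}}$. So by Lemma \ref{double}, the sequence $u_t$ passes from $M_{2^i}+J$ into $M_{2^{i+1}}+J$ in at most $2^{i+2}\cdot4(q-i)$ steps. We have $u_1\in M_1$ and $M_{2^q}=0$. Hence $u_t\in J$ for
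\[
t=1+16\sum_{i<q}2^i(q-i)\le32\cdot2^q\le64(n-1).\qedhere
\]
\end{proof}

The next lemma gains a factor of about $4$ over Lemma \ref{double}.

\begin{lemma}\label{sharp}
Let $J$ be an ideal with $J^c=0$, and let $u_s\in J$. Then $u_{s+t}=0$ for all $t\ge n-1+\frac{n+1}4\log_2c$.
\end{lemma}

\begin{proof}
Let $D$ be a nilpotent operator on a finite-dimensional space $X$. Choose a Jordan basis, and in each chain $e_0\mapsto\dots\mapsto e_k\mapsto0$ give $e_i$ the weight $2i-k$. For real $h$, let $W^h(X)$ be the span of the basis vectors of weight at least $h$. Then
\[
W^h(X)=\sum_{i,j\ge0,\ i-j\ge h}\operatorname{im}D^i\cap\ker D^{j+1}.
\]
So the filtration does not depend on the basis, and it is preserved by linear maps that commute with $D$. The weights are those of an $\mathfrak{sl}_2$-module with raising operator $D$. Hence they add in tensor products, on which $D$ acts as $D\otimes1+1\otimes D$.

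Apply this to the derivation $D=\log(1+\Delta)$ of $R$, restricted to each $J^k$. Multiplication $J^k\otimes J^l\to J^{k+l}$ commutes with $D$, so
\[
W^h(J^k)\,W^{h'}(J^l)\subseteq W^{h+h'}(J^{k+l}).
\]
Moreover $\Delta W^h(J^k)\subseteq W^{h+2}(J^k)$. Since $D^n=0$, we have $W^h(J^k)=J^k$ for $h\le1-n$, and $W^h(J^k)=0$ for $h>n-1$. Define
\[
h(t,k)=2t-(n-1)-\tfrac{n+1}2\log_2k,\qquad A_t=\sum_{k\ge1}W^{h(t,k)}(J^k).
\]
Then $A_0=J$ and $\Delta A_t\subseteq A_{t+1}$.

We claim that $A_tA_{t+1}\subseteq A_{t+1}$. Fix $k,l$ and put $h=h(t+1,k+l)$. If $h\le1-n$, then $A_{t+1}$ contains all of $J^{k+l}$. Otherwise, since $(k+l)^2\ge4kl$,
\[
h(t,k)+h(t+1,l)=2h-2+\tfrac{n+1}2\log_2\frac{(k+l)^2}{kl}\ge2h+n-1>h .
\]
This proves the claim.

By \eqref{rec}, $u_{s+t+1}=\sum_{i\ge0}(-u_{s+t})^i\Delta u_{s+t}$. So $u_{s+t}\in A_t$ for all $t$, by induction. For $t$ as in the statement, $h(t,k)>n-1$ for all $k<c$, and so $A_t=0$.
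\end{proof}

Lemmas \ref{start} and \ref{sharp} give
\[
m_F(n)\le64(n-1)+n+\tfrac{n+1}4(\log_2n+8)\le\tfrac14n\log_2n+68n .
\]
This completes the proof of Theorem \ref{upper}.

\section{Proof of Theorem \ref{lower}}

\subsection*{The algebra}
Let $K\ge2$, let $z_1,\dots,z_K$ be commuting variables, and put $z_0=0$. Let $C$ be a finite-dimensional quotient of $F[[z_1,\dots,z_K]]$. Denote by $T(C)$ the algebra of upper triangular matrices over $C$, indexed by $0,\dots,K$, whose diagonal has the form $(h(z_0),\dots,h(z_K))$ for some $h\in F[X]$. It contains
\[
a=e_{01}+e_{12}+\dots+e_{K-1,K},\qquad b=\operatorname{diag}(z_0,\dots,z_K).
\]
Take $x=1+a$ and $y=1+b$. Then $\Delta e_{ij}=\delta_{ij}e_{ij}$, where
\[
\delta_{ij}=\frac{z_j-z_i}{1+z_i}.
\]
We compute the entries $u_t(i,j)$ of the strictly upper triangular matrix $u_t$ in $F[[z_1,\dots,z_K]]$, and reduce to $C$ afterwards. By \eqref{rec}, $u_t(i,i+1)=\delta_{i,i+1}^t$, and
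\begin{equation}\label{entries}
u_t(i,j)=-\sum_{i<k<j}\ \sum_{s=0}^{t-1}\delta_{ij}^{\,t-1-s}\,u_s(i,k)\,u_{s+1}(k,j)\qquad(j>i+1).
\end{equation}

For the rest of this section put $K=2^r$ and
\[
A=F[z_1,\dots,z_K]/(z_1^N,\dots,z_K^N),\qquad V=\prod_{1\le i<j\le K}(z_j-z_i).
\]
Let $C=A/\operatorname{Ann}_A(V)$, and let $B$ be the non-unital subalgebra of $T(C)$ generated by $a$ and $b$.

\begin{lemma}
Every $v\in B$ satisfies $v^{N+1}=0$.
\end{lemma}

\begin{proof}
The diagonal entries of $v$ are $t_i=h(z_i)$ with $h(0)=0$. Let $H_e$ be the complete symmetric polynomial of degree $e$. Each entry of $v^{N+1}$ is a $C$-linear combination of elements $H_{N+1-l}(t_{i_0},\dots,t_{i_l})$ with $i_0<\dots<i_l$. As $t_0=0$, it suffices to prove that
\[
V\,H_{e-|S|+1}(t_i:i\in S)=0\quad\text{in }A
\]
for all nonempty $S\subseteq\{1,\dots,K\}$ and $e\ge N$.

The product of $H_{e-|S|+1}(t_i:i\in S)$ with the Vandermonde determinant of these $t_i$ is a determinant with a column $(t_i^e)_{i\in S}$. This column is zero. If $h'(0)\ne0$, then $t_j-t_i$ is a unit multiple of $z_j-z_i$, so the Vandermonde determinant divides $V$ and we are done. In general, apply this to $h+\lambda X$ over the field $F(\lambda)$, and then set $\lambda=0$.
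\end{proof}

Thus $B$ is finite-dimensional and nil, hence nilpotent. Put $E=0$ if $\operatorname{char}F\ne2$, and $E=K^2/4$ if $\operatorname{char}F=2$. In both cases the hypothesis of the theorem gives
\begin{equation}\label{size}
N\ge3K+(r+2)KE .
\end{equation}
Let $m=\lfloor rN/2\rfloor+KE$. We shall find a monomial $z^\mu=z_1^{\mu_1}\cdots z_K^{\mu_K}$, with all exponents less than $N$, that occurs in $V\,u_m(0,K)$. It will follow that $u_m\ne0$ in $B$, which proves the theorem.

\subsection*{Expansion over trees}
A \emph{tree} $\T$ is obtained from the root interval $[0,K]$ by repeatedly splitting an interval at an interior integer, until all leaves have length $1$. Each $k$ with $0<k<K$ splits exactly one interval $I_k$, into a left child $I_k'$ and a right child $I_k''$. The \emph{depth} $d(k)$ of $k$ is the depth of $I_k$, the root having depth $0$.

A \emph{labelling} of $\T$ assigns an integer $\ell(I)$ to each interval $I$ of $\T$, subject to one condition: on every path from the root to a leaf, the sum of the labels plus the number of steps to a left child equals $m$. Write $\delta_{[i,j]}=\delta_{ij}$ and $\delta^\ell=\prod_I\delta_I^{\ell(I)}$. Iterating \eqref{entries} gives
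\begin{equation}\label{trees}
u_m(0,K)=(-1)^{K-1}\sum_{\T}\ \sum_{\ell\ge0}\delta^\ell ,
\end{equation}
where $\ell$ runs over the labellings of $\T$ with no negative label.

Given $\T$, give $z_k$ the weight $w_k=2^{-d(k)-1}$ for $k<K$, and give $z_K$ the weight $w_K=1$. Let $w_{(1)}\ge\dots\ge w_{(K-1)}$ be the weights $w_k$, $k<K$, in decreasing order. The \emph{leading part} of a series is the sum of its terms of least weight.

The leading part $\varepsilon_I$ of $\delta_I$ is $z_K$ for the root, $z_k$ for $I=I_k'$, and $-z_k$ for $I=I_k''$. Indeed, the other end of $I'_k$ or $I''_k$ is $0$, $K$ or an earlier splitting point. So $\varepsilon_I$ has weight $2^{-\operatorname{depth}I}$. Average the path condition over a random path that takes each child with probability $\frac12$. This gives
\[
\sum_I2^{-\operatorname{depth}I}\ell(I)+\sum_{k<K}w_k=m .
\]
The leading part of $V$ has weight $\sum_iiw_{(i)}$. Hence, if we define
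\[
\Phi_\T(\mu)=\mu_K+\sum_{k<K}w_k\mu_k-\sum_{i=1}^{K-1}(i-1)w_{(i)},
\]
then every monomial $z^\mu$ of $V\delta^\ell$ satisfies $\Phi_\T(\mu)\ge m$, with equality exactly for the monomials of the leading part.

Let $\T_0$ be the tree in which every interval is split at its midpoint, and write $\Phi=\Phi_{\T_0}$. From now on $d(k)$, $w_k$, $w_{(i)}$, the weight $\wt$ of a monomial, and leading parts all refer to $\T_0$. Call $\mu\in\mathbb Z^K$ \emph{standard} if
\[
\mu_k\in\{N-1-d(k),\ N-2-d(k)\}\quad\text{for all }k<K .
\]

\begin{lemma}\label{other}
Let $\mu$ be standard, with $m\le\Phi(\mu)\le m+E$. Then $KE\le\mu_K<N$, and no tree other than $\T_0$ contributes to the coefficient of $z^\mu$ in $V\,u_m(0,K)$.
\end{lemma}

\begin{proof}
For each $d<r$, the tree $\T_0$ has $2^d$ splitting points of depth $d$, and their total weight is $\frac12$. Therefore
\[
\mu_K=\Phi(\mu)-\frac{rN}2+\frac{r(r+1)}4+\frac34(K-1-r)+\vartheta,\qquad0\le\vartheta\le\frac r2 .
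\]
It follows that $KE\le\mu_K\le KE+E+K<N$.

Let $\mu_{(1)}\ge\dots\ge\mu_{(K-1)}$ be the numbers $\mu_k$, $k<K$, in decreasing order. They do not increase with the depth, so
\[
\Phi(\mu)=\mu_K+\sum_iw_{(i)}(\mu_{(i)}-i+1).
\]
Each bracket in this sum exceeds $N-r-K>0$.

Let $\T\ne\T_0$ have ordered weights $w'_{(i)}$. A tree has at most $2^{d+1}-1$ splitting points of depth at most $d$, so $w'_{(i)}\le w_{(i)}$ for all $i$. Also $\T$ has a splitting point of depth at least $r$, so $w'_{(K-1)}\le\frac1{2K}$, whereas $w_{(K-1)}=\frac1K$. By the rearrangement inequality and \eqref{size},
\[
\Phi_\T(\mu)\le\mu_K+\sum_iw'_{(i)}(\mu_{(i)}-i+1)\le\Phi(\mu)-\frac{N-r-K}{2K}<m.\qedhere
\]
\end{proof}

\subsection*{The contribution of $\T_0$}
Let $\Lambda$ be the ring of formal series in the Laurent monomials $z^\mu$, $\mu\in\mathbb Z^K$, that have only finitely many terms of weight below any given bound. Call the monomials $z_q$, and $z_q/z_p$ with $w_q>w_p$, \emph{small}. Each has weight at least $1/K$. Let $V_0$ be the leading part of $V$, and put $\varepsilon^\ell=\prod_I\varepsilon_I^{\ell(I)}$. For every labelling $\ell$, with negative labels allowed, $V\delta^\ell\in\Lambda$ equals $V_0\varepsilon^\ell$ times a power series in small monomials with constant term $1$.

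The labellings of $\T_0$ are parametrized by arbitrary integers $g(I_k)$, $0<k<K$, as follows. Put $g=0$ on the leaves, and
\begin{equation}\label{param}
\begin{gathered}
\ell([0,K])=m-g([0,K]),\\
\ell(I_k')=g(I_k)-1-g(I_k'),\qquad\ell(I_k'')=g(I_k)-g(I_k'').
\end{gathered}
\end{equation}

\begin{lemma}\label{positive}
Let $\mu$ be as in Lemma \ref{other}, and let $\ell$ be a labelling of $\T_0$. If $z^\mu$ occurs in $V\delta^\ell$, then $\ell\ge0$.
\end{lemma}

\begin{proof}
We have $z^\mu=\pm z^\rho\varepsilon^\ell z^\pi$, where $z^\rho$ occurs in $V_0$ and $z^\pi$ is a product of small monomials of total weight at most $E$. Thus $|\pi_k|\le KE$ for all $k$. Also $\rho_K=0$, and $2^{d(k)}\le\rho_k<2^{d(k)+1}$ for $k<K$. The label of the root is therefore $\mu_K-\pi_K\ge0$.

For $k<K$ put $q_k=\ell(I_k')+\ell(I_k'')=\mu_k-\rho_k-\pi_k$. Then $q_k\ge N-r-K-KE$, and two of the $q_k$ at the same depth $d$ differ by at most $2^d+2KE$. By \eqref{param},
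\[
2g(I_k)=q_k+1+g(I_k')+g(I_k'').
\]
Working up from the leaves, we see that two values of $g$ at the same depth differ by at most $\sum_{d<r}(2^{d-1}+KE)\le K/2+rKE$. By \eqref{param} and \eqref{size},
\[
|\ell(I_k')-\ell(I_k'')|\le1+K/2+rKE\le q_k .
\]
So both labels are non-negative.
\end{proof}

Increasing $g(I_k)$ by $1$ multiplies $\delta^\ell$ by
\[
\Theta_k=\delta_{I_k'}\delta_{I_k''}/\delta_{I_k},\qquad\text{whose leading part is}\quad\theta_k=-z_k^2/\varepsilon_{I_k}.
\]
Each $\theta_k$ has weight $0$. Every Laurent monomial can be written uniquely as $\pm\theta^sz^\mu$, with $s\in\mathbb Z^{K-1}$ and $\mu$ standard: adjust the exponents one depth at a time, starting from the deepest.

For $f\in\Lambda$, let $c_\mu(f)$ be the sum over all $s\in\mathbb Z^{K-1}$ of the coefficient of $z^\mu$ in $f\Theta^s$. This sum is finite. Indeed, $\Theta^s/\theta^s$ is a power series in small monomials, only finitely many products of small monomials have weight below a given bound, and different $s$ give different monomials $\pm\theta^s$. Shifting $s$ shows that $c_\mu$ vanishes on the ideals $(\Theta_k-1)\Lambda$.

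Fix a labelling $\ell_0$ of $\T_0$ and put $f=V\delta^{\ell_0}$. Then $c_\mu(f)$ is the sum, over all labellings $\ell$ of $\T_0$, of the coefficient of $z^\mu$ in $V\delta^\ell$.

\begin{lemma}\label{nonzero}
There is a standard $\mu$ with $m\le\Phi(\mu)\le m+E$ and $c_\mu(f)\ne0$.
\end{lemma}

\begin{proof}
Let $f_0=V_0\varepsilon^{\ell_0}$ be the leading part of $f$. A homogeneous Laurent polynomial is congruent, modulo the $\theta_k-1$, to a combination of standard monomials of the same weight. By successive approximation,
\[
f=\sum_{\mu\text{ standard}}\alpha_\mu z^\mu+\sum_{0<k<K}(\Theta_k-1)f_k,\qquad\alpha_\mu\in F,\ f_k\in\Lambda,
\]
where the first sum and the $f_k$ have no terms of weight less than $\wt f_0$. If $z^\mu$ has least weight among the monomials with $\alpha_\mu\ne0$, then $c_\mu(f)=\alpha_\mu$. So it suffices to show that $\alpha_\mu\ne0$ for some $\mu$ with $\wt z^\mu\le\wt f_0+E$.

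Let $\operatorname{char}F\ne2$. If there were no such $\mu$, then $f_0$ would lie in the ideal of $F[z_1^{\pm1},\dots,z_K^{\pm1}]$ generated by the $\theta_k-1$. Over the algebraic closure of $F$, put $z_K=1$ and solve the equations $z_k^2=-\varepsilon_{I_k}$ from the root downwards. At the resulting point all $z_k$ are nonzero and all $\theta_k$ equal $1$.

We show by induction on the depth that $z_k^2\ne z_{k'}^2$ whenever $k\ne k'$ have the same depth. If $I_k$ and $I_{k'}$ are children of the same interval, then $z_k^2=-z_{k'}^2$. Otherwise they are children of different intervals $I_p$ and $I_{p'}$, and $z_k^4=z_p^2\ne z_{p'}^2=z_{k'}^4$. Now $f_0$ is, up to sign, a monomial times a product of differences $z_k-z_{k'}$ with $d(k)=d(k')$. So $f_0$ does not vanish at our point, a contradiction.

Let $\operatorname{char}F=2$. The series $(1+\tau)^k-1$ has order $Kw_k$ in $\tau$. Hence $z_k\mapsto(1+\tau)^k-1$ defines a homomorphism $\varphi:\Lambda\to F((\tau))$, which sends a monomial of weight $w$ to a series of order $Kw$. For every interval $I=[i,j]$ of $\T_0$ we have $\varphi(\delta_I)=(1+\tau)^{j-i}-1=\tau^{j-i}$. So $\varphi(\Theta_k)=1$, and $\varphi(f)=\sum\alpha_\mu\varphi(z^\mu)$.

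The series $\varphi(\delta^{\ell_0})$ has order $K\wt\varepsilon^{\ell_0}\le K\wt f_0$. There are fewer than $K^2/2$ factors $z_j-z_i$ in $V$, and the image of each is nonzero of order at most $K/2$. Thus $\varphi(f)$ is nonzero, of order at most $K(\wt f_0+E)$. The required $\mu$ therefore exists.
\end{proof}

Take $\mu$ as in Lemma \ref{nonzero}. By \eqref{trees} and Lemmas \ref{other} and \ref{positive}, the coefficient of $z^\mu$ in $V\,u_m(0,K)$ is $(-1)^{K-1}c_\mu(f)\ne0$. All the exponents $\mu_k$ lie between $0$ and $N-1$. This completes the proof of Theorem \ref{lower}.

\section{Proof of Theorem \ref{small}}\label{secsmall}

Throughout this section $\operatorname{char}F=0$.

\subsection*{The case $n\le4$}
The case $n=1$ is trivial. Let $[R]$ be $n$-Engel, with $n\ge2$. By Section 2, we may assume that $x-1$ and $y-1$ generate a nilpotent algebra. By the Baker--Campbell--Hausdorff formula, $\log(x,_{(t)}y)$ is a Lie polynomial in $\log x$ and $\log y$, all of whose terms have degree at least $t$ in $\log y$. So it is enough to prove the next lemma. Engel Lie algebras with $n\le4$ are well understood (see \cite{Tr}), and we include the calculation only for completeness.

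\begin{lemma}
Let $L$ be the free $n$-Engel Lie algebra on $a,b$, where $2\le n\le4$. Its component $L_{ij}$ of degree $i$ in $a$ and $j$ in $b$ is zero whenever $j\ge n$.
\end{lemma}

\begin{proof}
Write $Du=[u,b]$ and $a_i=D^ia$. The Engel identity gives $a_n=0$, and its linearization gives
\begin{equation}\label{lin}
\sum_{i=0}^{n-1}D^{n-1-i}[a_i,v]=0\qquad(v\in L).
\end{equation}
We use the symmetry between $a$ and $b$ freely. For $n=2$ we have $L_{12}=L_{21}=0$, so $L$ has class at most $2$. For $n=3$, equation \eqref{lin} with $v=a$ reads $2[a_2,a]=0$. So $L_{22}=0$, and $L$ has class at most $3$.

Let $n=4$, and put
\[
p=[a_1,a],\qquad q=Dp=[a_2,a],\qquad s=[a_1,a_2],\qquad w=[p,a_2].
\]
Then $Dq=[a_3,a]-s$, and \eqref{lin} with $v=a$ gives $3[a_3,a]=2s$. So $Dq=-s/3$. Applying $D$ to $3[a_3,a]=2s$, we get $5[a_1,a_3]=0$. Hence $L_{24}=0$ and $Ds=0$. The space $L_{23}$ is spanned by $s$, and by symmetry $L_{32}$ is spanned by $[a_1,p]$.

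Apply the derivation $a\mapsto0$, $b\mapsto a$ of $L$ to the relation $[a_1,a_3]=0$. This gives $2[a_1,q]=0$. It follows that $[s,a]=w$ and $D[a_1,p]=-w$. So $w$ spans $L_{33}$, and $Dw=[s,a_1]$ spans $L_{34}$.

From $D[a_1,q]=0$ we get $[a_2,q]=-\frac13Dw$. From $Dw=[q,a_2]+[p,a_3]$ we then get $[a_3,p]=-\frac23Dw$. Hence
\[
D^3[a,p]=[a_3,p]+3[a_2,q]+3[a_1,Dq]=-\tfrac23Dw .
\]
Now \eqref{lin} with $v=p$ reads $-(\frac23+1+1+\frac23)Dw=0$. Thus $L_{34}=0$. As $L_{25}=L_{16}=0$ too, $L$ has class at most $6$. Together with $L_{14}=L_{15}=L_{24}=0$, this proves the lemma.
\end{proof}

The same argument gives the bound $m_F(5)\le6$ used in Remark 2. Vaughan-Lee \cite{VL} showed that in a $5$-Engel Lie algebra of prime characteristic greater than $7$ and different from $19$, every element generates a nilpotent ideal of class at most $5$. This carries over to characteristic $0$, because the free Lie ring satisfying the multilinear $5$-Engel identity has finitely generated homogeneous components. So all Lie monomials of degree at least $6$ in $\log y$ vanish.

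\subsection*{The case $n\ge5$}
We take $R=T(C)$, with $K=2$ and the following ring $C$. Put $\alpha=z_1$, $\beta=z_2-z_1$ and $\gamma=\alpha+\beta=z_2$. Define
\[
P(\alpha,\beta)=\frac{\gamma^n-\alpha^n}\beta,\qquad Q(\alpha,\beta)=\frac{\gamma^n-\beta^n}\alpha .
\]
Let $C=F[[\alpha,\beta]]/\mathfrak a$, where $\mathfrak a=(\alpha^n,\beta^n,P,Q)+(\alpha,\beta)^{n+1}$. Note that $\gamma^n\in\mathfrak a$.

We first check that $[w,_{(n)}v]=0$ for all $v,w\in R$. Let $v$ have diagonal entries $h(z_i)$. By Zariski density we may assume that $h'(0)\ne0$. Then $w$ is a polynomial in $v$ plus a strictly upper triangular matrix. So it suffices to treat $w=e_{01}$, $e_{12}$ and $e_{02}$.

The divided differences $h_{ij}=(h(z_j)-h(z_i))/(z_j-z_i)$ are units of $F[[\alpha,\beta]]$. Put $\alpha'=\alpha h_{01}$, $\beta'=\beta h_{12}$ and $\gamma'=\alpha'+\beta'=\gamma h_{02}$. Then
\begin{align*}
[e_{01},_{(n)}v]&=\alpha'^{\,n}e_{01}+v_{12}P(\alpha',\beta')e_{02},\\
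[e_{12},_{(n)}v]&=\beta'^{\,n}e_{12}-v_{01}Q(\alpha',\beta')e_{02},\\
[e_{02},_{(n)}v]&=\gamma'^{\,n}e_{02}.
\end{align*}
Clearly $\alpha'^{\,n},\beta'^{\,n},\gamma'^{\,n}\in\mathfrak a$. Since $\beta$ divides $h_{02}-h_{01}$,
\[
h_{12}P(\alpha',\beta')=h_{02}^nP(\alpha,\beta)+\alpha^n\,\frac{h_{02}^n-h_{01}^n}\beta\in\mathfrak a .
\]
In the same way $Q(\alpha',\beta')\in\mathfrak a$, because $\alpha$ divides $h_{02}-h_{12}$. So $[R]$ is $n$-Engel.

By \eqref{entries}, $u_n(0,2)=-\gamma^{n-1}\beta$ in $C$, since all other terms have degree greater than $n$. The degree $n$ part of $\mathfrak a$ is spanned by $\alpha^n$, $\beta^n$, $\gamma^n$, $\alpha P$ and $\beta Q$. Suppose that $\gamma^{n-1}\beta$ lies in this span. Compare the coefficients of $\alpha^{n-i}\beta^i$ and divide by $\binom ni$. We obtain $c_1,c_2,c_3\in F$ such that
\[
\frac in=c_1+c_2\,\frac{n-i}{i+1}+c_3\,\frac i{n-i+1}\qquad(1\le i\le n-1).
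\]
Multiplying by $(i+1)(n-i+1)$, we get a polynomial in $i$ of degree exactly $3$ with $n-1\ge4$ distinct roots. This is impossible. Hence $u_n\ne0$, and $U(R)$ is not $n$-Engel. This completes the proof of Theorem \ref{small}.

\end{document}
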